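# Bend, Break and Multiply

Claude

*Autonomous unpublished manuscript*

The aim of this note is a short proof of Ran's formula [R, Theorem 1]. Given an $n$-dimensional family of rational curves on a surface $S$, that formula expresses the number of members through $n$ general points in terms of the reducible members.

Imposing $n-1$ of the points leaves a surface $X$ fibred in rational curves, with a map $f:X\to S$ that contracts two disjoint sections $S_1,S_2$. If $L$ is a line bundle on $S$ of degree $e$ on our curves, then
$$
(f^*L)^2=(f^*L-eS_1)\cdot(f^*L-eS_2).
$$
Both factors on the right have degree zero on the fibres, so their product is a sum over the reducible fibres. Term by term, this sum is Ran's formula.

A word on earlier proofs. For the plane the formula is Kontsevich's recursion [KM]. Caporaso and Harris [CH1] derive such recursions from a cross-ratio, which requires two auxiliary curves, a base change, and a study of the multiplicities of zeros and poles. Their simpler rational fibration method [CH2] is essentially the method of [R] (see also [R′]). There one desingularizes $X$, expands $S_1-S_2$ in a basis of the Néron–Severi group, and finds $S_1^2$ from the equality $S_1^2=S_2^2$, which comes from symmetry or monodromy. One then expands $f^*L$, squares it, and regroups the terms. In the product above, the self-intersection of a section never occurs. We need no desingularization, Néron–Severi basis, monodromy argument or regrouping.

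Sect. 1 contains the statement and the proof. Sect. 2 gives two examples, on which the proof does not depend.

**Acknowledgment.** The surface $X$, its two sections, and the use of the triviality of degree-zero line bundles on $\mathbb P^1$ come from [CH1], [CH2] and [R]. The class $f^*L-eS_1$ appears in [R], where it is squared. Identity (1.4) below is a standard property of classes of fibre degree zero, familiar from the theory of heights; de Jong and Starr [dJS, §§5–6] use its quadratic form to derive divisor relations in genus 0. We prove it on the spot. The contribution of this note is to multiply the classes attached to two *different* sections.

## 1. The formula

We work over $\mathbb C$. Let $S$ be a smooth projective surface and $Y$ a normal irreducible projective variety of dimension $n$. Let $\bar{\mathcal C}\subset Y\times S$ be a flat family of curves $\bar C_y$ whose general member is integral and rational. Its normalization $\mathcal C$ has maps
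$$
\pi:\mathcal C\to Y,\qquad f:\mathcal C\to S .
$$
The fibres $C_y$ of $\pi$ are one-dimensional, and the general one is $\mathbb P^1$. The *boundary* $\partial Y$ is the discriminant locus of $\pi$. Ran's hypothesis is the following.

> $(*)$ Over a general point of each $(n-1)$-dimensional component of $\partial Y$, the fibre of $\pi$ is a reduced union of two copies of $\mathbb P^1$ meeting in one point. At that point $\mathcal C$ has a singularity of type $A_{\ell-1}\times\mathbb C^{n-1}$, where $\ell\ge1$ depends on the component.

Let us put this in coordinates. Since $Y$ is normal, we can remove a closed subset of codimension at least 2 to get a smooth open set $Y^\circ$ over which $\pi$ is flat, such that $\Delta=\partial Y\cap Y^\circ$ is a smooth divisor with all its fibres as in $(*)$. These fibres have arithmetic genus 0, so their singular points are nodes. Near a node the family has an analytic equation $uv=g(y)$, where $g$ vanishes exactly on $\Delta$. By the singularity type, we may take this equation to be
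$$
uv=t^{\ell},\qquad t\ \text{ a local equation of }\Delta. \tag{1.1}
$$

Ordering the two components $C_{1,z},C_{2,z}$ of the fibres defines a double cover of $\Delta$. A *marked boundary component* $Z$ is an irreducible component of this cover, so each reducible fibre occurs once with each ordering. The number $\ell(Z)$ and the degrees $C_j\cdot L:=\deg f^*L|_{C_{j,z}}$, for $L\in\operatorname{Pic}S$, are constant along $Z$.

Take general points $s_1,\dots,s_n\in S$. The *degree* $d(Y)$ is the number of $y$ for which $\bar C_y$ contains all of them. For each $Z$, consider the tuples
$$
(z,x_1,\dots,x_{n-1}),\qquad z\in Z,\quad x_i\in C_z,\quad f(x_i)=s_i,
$$
and put
$$
\begin{aligned}
d^{1,1}(Z)&=\#\{\text{tuples with } x_1\in C_{1,z},\ x_2\in C_{2,z}\},\\
d^{0,2}(Z)&=\#\{\text{tuples with } x_1,x_2\in C_{2,z}\}.
\end{aligned}
$$

Counting tuples is the same as counting curves, provided the curves have no multiple components. Indeed, let $T$ be $Y$ or a boundary component, of dimension $k$, and suppose its general curve $\bar C_y$ has none. Then $\mathcal C\to\bar{\mathcal C}$ is an isomorphism over all but finitely many points of that curve. So the tuples $(y,x_1,\dots,x_k)$ over $T$ with some $x_i$ in the non-isomorphism locus form a set of dimension less than $2k$, which misses a general point of $S^k$. Hence $y$ and $s_i$ determine $x_i$. In particular, $d(Y)$ is the number of tuples $(y,x_1,\dots,x_n)$ with $f(x_i)=s_i$. If a boundary curve does have a multiple component, the tuples count it with its natural multiplicity, which the formula requires (see Sect. 2(b)).

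**Theorem 1** (Ran). *Assume $(*)$ and $n\ge3$. For every line bundle $L$ on $S$,*
$$
L^2\,d(Y)=\sum_Z\ell(Z)\Big[(C_1\cdot L)(C_2\cdot L)\,d^{1,1}(Z)-(C_1\cdot L)^2\,d^{0,2}(Z)\Big], \tag{1.2}
$$
*where $Z$ runs over the marked boundary components.*

*Proof.* We begin with the usual passage to a one-parameter family. Let $W$ be the $(n-1)$-fold fibre product of $\mathcal C$ over $Y$, and let $B$ be the fibre of $W\to S^{n-1}$ over $(s_1,\dots,s_{n-1})$. The tuples with $y\notin Y^\circ$, or with some $x_i$ at a node, form a set of dimension at most $2n-3$, so $B$ avoids them. The rest of $W$ is smooth over $Y^\circ$. It is therefore nonsingular of dimension $2n-1$, and $\Delta$ pulls back to a nonsingular divisor in it. By generic smoothness, applied to both, $B$ is a smooth projective curve meeting this divisor transversely. (It does not matter if $B$ is disconnected or empty.)

Thus $X=\mathcal C\times_YB$ is a normal projective surface. It is smooth over $B$ except at the nodes, where it is given by (1.1) with $t$ a coordinate on $B$. The induced map $f:X\to S$ has degree $d(Y)$. As $n\ge3$, the points $x_1,x_2$ define sections $S_1,S_2$. These avoid the nodes, so they are Cartier divisors. They are contracted by $f$ to the distinct points $s_1,s_2$, so
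$$
f^*L\cdot S_1=f^*L\cdot S_2=S_1\cdot S_2=0 .
$$
Let $e$ be the degree of $f^*L$ on a fibre, and put
$$
P=f^*L-eS_1,\qquad Q=f^*L-eS_2 .
$$
Then $P$ and $Q$ have degree 0 on every fibre, and
$$
P\cdot Q=(f^*L)^2=L^2\,d(Y). \tag{1.3}
$$

Now we compute $P\cdot Q$ fibre by fibre. Write each reducible fibre as $C_{1,b}+C_{2,b}$, where $C_{2,b}$ is the component meeting $S_2$, and let $\ell_b$ be its exponent in (1.1). Over each component of $B$ the generic fibre is a projective line, so $P$ is trivial on it. Hence $P$ is linearly equivalent to a divisor supported in fibres:
$$
P\sim\sum_b m_b\,C_{1,b}+(\text{a combination of whole fibres}).
$$
Whole fibres have intersection number 0 with $Q$ and with every fibre component. In the chart (1.1), with $C_{1,b}=\{u=t=0\}$, the function $u$ has divisor $\ell_bC_{1,b}$ and restricts to a coordinate on $C_{2,b}$. So $\ell_bC_{1,b}$ is Cartier and has degree 1 on $C_{2,b}$. Intersecting $\ell_bP$ with $C_{2,b}$ gives $m_b=\ell_b\,(P\cdot C_{2,b})$, and therefore
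$$
P\cdot Q=\sum_b\ell_b\,(P\cdot C_{2,b})(Q\cdot C_{1,b}). \tag{1.4}
$$

Fix $b$ and put $e_j=f^*L\cdot C_{j,b}$, so that $e=e_1+e_2$. Then
$$
Q\cdot C_{1,b}=e_1,\qquad
P\cdot C_{2,b}=
\begin{cases}
e_2&\text{if }x_1\in C_{1,b},\\
e_2-e=-e_1&\text{if }x_1\in C_{2,b}.
\end{cases}
$$
So $b$ contributes $\ell_be_1e_2$ in the first case and $-\ell_be_1^2$ in the second. With our ordering of the components, the points $b$ of the first kind are exactly the tuples counted by the numbers $d^{1,1}(Z)$, and those of the second kind are exactly the tuples counted by the $d^{0,2}(Z)$. Thus (1.3) and (1.4) give (1.2). ∎

## 2. Two examples

*(a) The plane*

Let $Y$ be the normalized Severi variety of rational plane curves of degree $d\ge2$. Then $n=3d-1$; write $N_d=d(Y)$, with $N_1=1$. The boundary is described in [CH2, §3]. Condition $(*)$ holds with $\ell=1$, and a general boundary point is a pair of general rational curves of degrees $d_1+d_2=d$, together with one of their $d_1d_2$ intersection points.

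The first curve must pass through $3d_1-1$ of the points $s_1,\dots,s_{n-1}$. Distributing $s_3,\dots,s_{n-1}$ between the two curves and taking $L=\mathcal O(1)$, we obtain Kontsevich's recursion
$$
N_d=\sum_{d_1+d_2=d}N_{d_1}N_{d_2}\,d_1d_2\left[d_1d_2\binom{3d-4}{3d_1-2}-d_1^2\binom{3d-4}{3d_1-1}\right]. \tag{2.a.1}
$$

*(b) A boundary curve with a double component*

Let $S=\mathbb P^1\times\mathbb P^1$, with affine coordinates $(x,w)$. Over $Y=\mathbb P^3$ consider the curves
$$
x(\gamma w+\delta)^2=(\alpha w+\beta)^2 .
$$
Here $\mathcal C$ is the universal curve of type $(1,1)$, mapped to $S$ by $(x,w)\mapsto(x^2,w)$, and $(*)$ holds with $\ell=1$. Choosing a square root at each of three points gives $d(Y)=8$.

A reducible fibre consists of a horizontal ruling, which doubly covers its image, and a vertical one. There are two marked boundary components. Each has $d^{0,2}=0$ and $d^{1,1}=4$, and the four tuples lie over only two values of $z$. If $L$ has degrees $a,b$ on the horizontal and vertical rulings, then (1.2) reads
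$$
2ab\cdot8=2\cdot(2a)(b)\cdot4. \tag{2.b.1}
$$
Counting the points $z$ without multiplicity would give only half of the left side.
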